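\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{times}

\def\dbar{\bar\partial}
\def\ddbar{\partial\dbar}
\def\C{{\mathbb C}}
\def\Po{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\E{{\mathcal E}}
\def\F{{\mathcal F}}
\def\H{{\mathcal H}}
\def\I{{\mathcal I}}
\def\J{{\mathcal J}}
\def\K{{\mathcal K}}
\def\O{{\mathcal O}}
\def\Rs{{\mathcal R}}
\def\V{{\mathcal V}}
\def\X{{\mathcal X}}
\def\Re{{\rm Re\,}}
\def\Im{{\rm Im\,}}
\def\dv{{\rm div}}
\def\reg{{\rm reg}}
\def\loc{{\rm loc}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\begin{document}

\title[]{Equality in the Brunn-Minkowski inequality for K\"ahler fibrations.}
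\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi$ be a positively curved singular metric on the relative anticanonical bundle of a proper K\"ahler fibration, and assume that the plurisubharmonic function
$$
\F(t)=-\log\int_{X_t}e^{-\phi_t}
$$
has $e^{-\F}$ locally integrable. We prove that a holomorphic vector field on the base annihilates $\ddbar\F$ if and only if it has a holomorphic lift that annihilates $\ddbar\phi$. In particular $\F$ is pluriharmonic exactly when the fibration and the metric are locally a product. The total space may be singular, and the map need not be smooth or flat. The result follows from a theorem on equality in the Nakano positivity of direct images, valid for all pseudoeffective line bundles. We also obtain a Bando-Mabuchi theorem for big classes on normal spaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $\X$ be a connected normal complex space and let $p:\X\to B$ be a proper surjective holomorphic map, with connected fibers $X_t$, onto a complex manifold. We assume that $\X$ has a {\it K\"ahler model}, by which we mean a proper modification $\pi:Y\to\X$ with $Y$ a K\"ahler manifold. (If $\X$ is a K\"ahler space there is such a model over every relatively compact open subset of $B$, which suffices for all local statements.) Let $\phi$ be a singular metric on $-K_{\X/B}$ over $\X_\reg$ with $i\ddbar\phi\geq0$. Then $e^{-\phi_t}$ is a volume form on the regular part of a general fiber, and we put
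$$
\F(t):=-\log\int_{X_t}e^{-\phi_t}.
$$
These assumptions are in force throughout the introduction. The starting point is Berndtsson's complex version of the Brunn-Minkowski-Pr\'ekopa inequality. It goes back to \cite{B09}, and in the present generality it follows from \cite{BP}, \cite{PT}, \cite{HPS} and \cite{Wang}, see section 2.4.

\begin{thm}\label{psh}
If $e^{-\F}$ is integrable on some nonempty open set, then $\F$ agrees almost everywhere with a plurisubharmonic function on $B$.
\end{thm}

This paper is about when equality holds. The question was studied by Berndtsson in \cite{B11b} and \cite{B15} for $\X=X\times\Omega$, where $\Omega\subset\C$ is a strip and $X$ is a projective manifold with $-K_X\geq0$ and $H^{0,1}(X)=0$. He proved that if $\phi_t$ is bounded and independent of $\Im t$, and $\F$ is affine, then $\ddbar\phi_t$ moves by the flow of a holomorphic vector field. A version for log Fano pairs is in \cite{BBEGZ}. Recently Li, Sun, Wang and Zhou, \cite{LSWZ}, removed both the boundedness and the cohomological assumption, for any compact K\"ahler manifold $X$.

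In all these results $\phi_t$ is independent of $\Im t$. The proofs start by solving an equation on each fiber with $\partial\phi/\partial t$ in the right hand side, and it is convexity in $t$ that puts this derivative in $L^2(e^{-\phi})$. The case of a complex parameter, which is raised after Theorem 1.2 in \cite{B11b} and \cite{B15}, has no such bound. On $\Po^1$ the curve
$$
\phi_t=\tfrac12\log|z-t|^2+\tfrac32\log(1+|z-t|^2)
$$
has constant volume, but its derivative is not square integrable. Our main result covers this case. It also allows the fibers to vary and degenerate, and it treats equality in one direction at a time.

\begin{thm}\label{main}
Assume that $e^{-\F}$ is locally integrable, and let $\xi$ be a holomorphic vector field on $B$. Then
$$
\xi\rfloor\ddbar\F=0
$$
if and only if there is a holomorphic vector field $V$ on $\X$ such that
$$
dp(V)=\xi\quad\text{and}\quad V\rfloor\ddbar\phi=0 \ \text{ on }\X_\reg.
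$$
\end{thm}

The examples in section 7 show that none of the three hypotheses (integrability, properness, existence of a K\"ahler model) can be dropped. When equality holds in all directions we get the counterpart of the fact that equality in the Brunn-Minkowski theorem forces the slices to be translates.

\begin{cor}\label{triv}
The function $\F$ is pluriharmonic if and only if each point of $B$ has a neighbourhood $D$ with a biholomorphism $G:X\times D\to p^{-1}(D)$ over $D$ such that
$$
G^*\phi=\psi+h(t),
$$
where $\psi$ is a metric on $-K_X$ of finite volume and $h$ is pluriharmonic. If $\F$ is pluriharmonic and $\X$ is a K\"ahler manifold, such a trivialization exists over the universal cover of $B$.
\end{cor}

Thus a fibration with pluriharmonic $\F$ cannot degenerate. When $B$ is compact, Theorem \ref{psh} makes $\F$ constant, so local triviality follows as soon as $e^{-\F}$ is integrable on some open set. For curves of metrics on a fixed space the result reads as follows.

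\begin{cor}\label{curve}
Let $X$ be a connected compact normal space with a K\"ahler model, and let $\Omega\subset\C$ be a simply connected domain containing $0$. Let $\phi_t$, $t\in\Omega$, be metrics on $-K_X$ with $i\ddbar_{t,X}\phi\geq0$. If $\F$ is harmonic, there is a holomorphic vector field $V_t$ on $X$, holomorphic in $t$, whose flow $F_t$ satisfies
$$
F_t^*\phi_t=\phi_0+\F(t)-\F(0),\quad\text{and hence}\quad F_t^*(\ddbar\phi_t)=\ddbar\phi_0 .
$$
If $\Omega$ is a vertical strip and $\phi_t$ is independent of $\Im t$, then $V_t$ can be taken independent of $t$.
\end{cor}

For smooth K\"ahler $X$, the last case is the main theorem of \cite{LSWZ}. In section 6 we use the singular case to extend their Bando-Mabuchi theorem to normal spaces.

Theorem \ref{main} is deduced from Theorem \ref{lift}, where $-K$ is replaced by an arbitrary pseudoeffective line bundle $L$ with an arbitrary singular metric of semipositive curvature. That theorem identifies the holomorphic null vectors of the Nakano curvature of the direct image of $K+L$. Its proof takes place on the total space and uses no estimate for $\partial\phi/\partial t$. A null vector gives a $\dbar$-equation for which H\"ormander's estimate is an equality, and this produces a sequence of almost holomorphic lifts. The main difficulty is to show that the sequence is bounded. We do this over generic points of the base, using Grauert's coherence theorem and an iteration, and the maximum principle then takes care of the singular fibers.

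Several ingredients come from earlier work. Equality in H\"ormander's estimate is linked to holomorphic forms in \cite[section 5]{B09}. For singular metrics the Bochner formula is used in a similar way in the hard Lefschetz theorem of Demailly, Peternell and Schneider, \cite{DPS}, see also \cite{Wu}. Deng, Ning, Wang and Zhou, \cite{DNWZ}, prove positivity of direct images by comparing $L^2$-estimates on the total space and on the base. Our normalization of the lift by an exactness condition is analogous to the fiberwise ones in \cite{B11b} and \cite{LSWZ}. For nontrivial fibrations, degeneracy of the curvature has been studied for smooth metrics in \cite{B11a}, and by Cao, Guenancia and P\u aun for metrics with analytic singularities, \cite{CGP2}, and for log Calabi-Yau families, \cite{CGP1}. Over a compact base, local triviality is known in many cases by other methods, see \cite{Ambro}, \cite{CCM}, \cite{MWWZ}. The last two papers also treat nef bundles without a metric of finite volume, and our results do not apply to these.

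\section{Preliminaries}

\subsection{Notation}
Let $Y$ be a complex manifold of dimension $N$ and let $L$ be a line bundle with a singular metric $\phi$, $i\ddbar\phi\geq0$. Put $A=K_Y+L$. If $w$ and $w'$ are sections of $A$, then $w\bar w'e^{-\phi}$ is a form of top degree, and we let
$$
\langle w,w'\rangle=\int w\bar w'e^{-\phi}.
$$
The spaces $L^2$ and $L^2_\loc$ always refer to the weight $e^{-\phi}$. By a {\it field} we mean a section $v=\sum v^a\partial_a$ of $T_Y\otimes A$, where $\partial_a=\partial/\partial z_a$. If $f$ is a function, $v(f)$ is a section of $A$. A field pairs with an $A$-valued $(0,1)$-form $\alpha=\sum\alpha_ad\bar z_a$ by
$$
(\alpha,v)=\int\sum\alpha_a\bar v^ae^{-\phi}.
$$
Given a K\"ahler form $\omega=i\sum g_{a\bar b}dz_a\wedge d\bar z_b$ we put $v^\flat=\sum g_{a\bar b}v^ad\bar z_b$. The map $\flat$ is an isometry and $\langle\alpha,v^\flat\rangle=(\alpha,v)$. Since $d\omega=0$, the form $v^\flat$ is $\dbar$-closed when $v$ is holomorphic.

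For $v$ and $U$ in $L^2_\loc$ we write $\dv_\phi v=U$ if
\be\label{div}
(\dbar w,v)=-\langle w,U\rangle
\ee
for all compactly supported $w$ with $w$ and $\dbar w$ in $L^2$. This is a local condition, and $\dv_{\phi+\chi}v=\dv_\phi v-v(\chi)$ for any smooth real function $\chi$.

\begin{lma}\label{null}
If $v$ and $U$ are holomorphic and $\dv_\phi v=U$, then locally
$$
\sum(\partial_av^a-v^a\partial_a\phi)=U
$$
almost everywhere. In particular $v\rfloor\ddbar\phi=0$.
\end{lma}
\begin{proof}
In a chart, $e^{\phi/2}$ is a locally bounded plurisubharmonic function, so its gradient is locally square integrable for Lebesgue measure. Hence $w=e^\phi\zeta$ is admissible in \eqref{div} for any test function $\zeta$. With this choice the weight cancels and we get the stated equation. Applying $\dbar$ to it gives the last claim.
\end{proof}

\subsection{Approximation of metrics}
We use the following form of Demailly's regularization theorem, \cite[Th\'eor\`eme 9.1]{Demailly}.

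\begin{lma}\label{approx}
Let $M$ be a relatively compact open subset of a K\"ahler manifold $(Y,\omega)$. There are smooth metrics $\phi^\nu$ on $L$ over $M$, decreasing to $\phi$, such that
$$
i\ddbar\phi^\nu\geq-\lambda_\nu\omega,
$$
where the functions $\lambda_\nu\geq0$ are continuous, uniformly bounded, and tend to zero almost everywhere.
\end{lma}

\subsection{Direct images}
Let $(Y,\omega)$ be a connected K\"ahler manifold and let $q=(t_1,\dots,t_m)$ be a proper surjective holomorphic map from $Y$ to a domain $B\subset\C^m$. Functions on $B$ are also viewed as functions on $Y$, and $\partial_k$, $\dbar_k$ denote derivatives with respect to $t_k$, $\bar t_k$. Let $\I$ be the multiplier ideal of $\phi$. By the theorems of Nadel and Grauert the sheaves
$$
\H=q_*(A\otimes\I),\quad\V=q_*(T_Y\otimes A\otimes\I),\quad\Rs=R^1q_*(A\otimes\I)
$$
are coherent. By H\"ormander's local estimates, the cohomology of a vector bundle twisted by $A\otimes\I$ can be computed with forms $\alpha$ such that $\alpha$ and $\dbar\alpha$ lie in $L^2_\loc$. Hence $v\mapsto[v^\flat]$ defines a morphism $\Lambda:\V\to\Rs$, and
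$$
\K:=\ker\Lambda
$$
is coherent. A section $v$ of $\V$ lies in $\K$ if, locally over $B$, $v^\flat=\dbar w$ with $w$ in $L^2_\loc$. Adding $i\ddbar\chi(t)$ to $\omega$ changes $v^\flat$ by $\dbar(v(\chi))$, so it does not change $\Lambda$.

\begin{lma}\label{closed}
Let $D\Subset B$ be a polydisc, and give $M=q^{-1}(D)$ a K\"ahler form $\omega+i\ddbar\chi(t)$.

(a) If $h_j\in\K(D)$ converge locally uniformly to $h$, then $h\in\K(D)$ and $h_j\to h$ in $L^2_\loc$.

(b) Let $v_j$ be fields in $L^2_\loc$ such that $\dbar v_j\to0$ in $L^2_\loc$ and $v_j^\flat=\dbar w_j$ with $w_j\in L^2_\loc$. Then there are $h_j\in\K(D)$ such that $v_j-h_j\to0$ in $L^2_\loc$.
\end{lma}
\begin{proof}
The sections of a coherent subsheaf of a vector bundle are closed under locally uniform limits. Holomorphic sections in $L^2_\loc$ therefore form a Fr\'echet space both for locally uniform convergence and for the finer $L^2_\loc$ topology. By the open mapping theorem the two topologies agree.

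Since $M$ is holomorphically convex, $H^1(M,\mathcal G)$ is Hausdorff, hence Fr\'echet, for every coherent sheaf $\mathcal G$, see \cite{Prill}, \cite{CDM}. Solving $\dbar$ with estimates on the members of a Stein covering, we see that the class of a closed $(0,1)$-form depends continuously on the form in $L^2_\loc$. So the exact forms are a closed subspace, and
$$
\Lambda:\V(D)\to\Rs(D)=H^1(M,A\otimes\I)
$$
is continuous. This proves (a).

This map also has closed range. Indeed, as $D\Subset B$, Cartan's theorems A and B give a surjection $\O^r\to\Rs$ over $D$ which is onto on global sections. The map $\O(D)^r\to H^1(M,A\otimes\I)$ is continuous, hence open. By theorem B the preimage of $\Lambda(\V(D))$ is the space of sections of a coherent subsheaf of $\O^r$, and so it is closed.

We now apply the open mapping theorem twice. First we find fields $e_j\to0$ in $L^2_\loc$ with $\dbar e_j=\dbar v_j$. Then $h_j'=v_j-e_j$ lies in $\V(D)$ and $\Lambda h_j'=-[e_j^\flat]\to0$. Next we find $h_j''\to0$ in $\V(D)$ with $\Lambda h_j''=\Lambda h_j'$. The fields $h_j=h_j'-h_j''$ satisfy (b).
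\end{proof}

\subsection{Passing to a K\"ahler model}
Let $\X$, $\phi$ and $\pi:Y\to\X$ be as in the introduction, and put $q=p\circ\pi$. By normality $\pi$ is an isomorphism over an open set $\X^0\subset\X_\reg$ whose complement is analytic of codimension at least two. We identify $\X^0$ with its preimage.

Suppose that $B$ is a domain in $\C^m$. The coordinates trivialize $K_B$, so $\phi$ is a metric on $-K_\X$ and $e^{-\phi}$ is a volume form on $\X_\reg$. Its pushforward to $B$ has density $e^{-\F}$.

The forms $\pi^*(df_1\wedge\dots\wedge df_N)$, where the $f_i$ are local holomorphic functions on $\X$, generate a sheaf $\J\otimes K_Y$ with $\J$ a coherent ideal. Let $E$ be the divisorial part of $\J$, counted with multiplicities, and let $s$ be the canonical section of $\O(E)$. Note that $E$ does not meet $\X^0$. Put $L=E-K_Y$, so that $A=\O(E)$, and define a metric $\phi_Y$ on $L$ over $\X^0$ by
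$$
|s|^2e^{-\phi_Y}=e^{-\phi}.
$$

\begin{lma}\label{model}
The metric $\phi_Y$ extends to $Y$ with $i\ddbar\phi_Y\geq0$. The local sections of $\H$ are the products $fs$, where $f$ is holomorphic on an open subset of $B$ and $|f|^2e^{-\F}$ is locally integrable.
\end{lma}
\begin{proof}
Near any point $y$ outside an analytic set of codimension two, there is a form $\sigma=df_1\wedge\dots\wedge df_N$ such that $\pi^*\sigma$ has divisor $E$. The function $\log(|\sigma|^2/e^{-\phi})$ is plurisubharmonic on $\X_\reg$ near $\pi(y)$. It is locally bounded above on $\X$, since plurisubharmonic functions on normal spaces extend across codimension two, \cite{GR}. Its pullback is a local representative of $\phi_Y$, which therefore extends near $y$, and then across the remaining set.

A section of $\O(E)$, divided by $s$, is a holomorphic function on $\X^0$. It extends to $\X$ by normality and comes from $B$ since the fibers are compact and connected. This gives the description of $\H$.
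\end{proof}

The theorem on positivity of direct images for K\"ahler fibrations, \cite[section 2.3]{Wang}, says that $\log|\eta|^2$ is plurisubharmonic for every local section $\eta$ of the dual of $\H$, the norm being dual to the fiberwise $L^2$-norm. If $e^{-\F}$ is integrable on some open set then $\H$ has rank one. The section $\eta(fs)=f$ has $\log|\eta|^2=\F$ almost everywhere, and this is Theorem \ref{psh}. From now on $\F$ denotes the plurisubharmonic representative.

\section{The Bochner inequality}

We return to the setting of section 2.3 and assume that $B$ contains the closure of the unit polydisc $D$. Put
$$
\chi=-2\sum\log(1-|t_k|^2),\qquad\kappa_k=\partial_k\dbar_k\chi=2(1-|t_k|^2)^{-2}.
$$
On $M=q^{-1}(D)$ we use the complete K\"ahler form $\omega+i\ddbar\chi$ and the weight $\phi+\chi$. In this section all norms, pairings and adjoints, and the map $\flat$, refer to these choices. For an $m$-tuple $U=(U_1,\dots,U_m)$ of sections of $A$ we let
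$$
\|U\|^2_\kappa=\sum\int_M\kappa_k|U_k|^2e^{-\phi-\chi},
$$
and we write $v(t)$ for the tuple $(v(t_1),\dots,v(t_m))$.

The operator $\dbar$, with its maximal domain in the $L^2$-sections of $A$, is closed. It is densely defined, since $e^{-\phi}$ is locally integrable outside a nowhere dense analytic set. Let $\dbar^*$ be its Hilbert space adjoint.

\begin{prop}\label{bochner}
If $\alpha=v^\flat$ is $\dbar$-closed and lies in the domain of $\dbar^*$, then
\be\label{boch}
\|\dbar v\|^2+\|v(t)\|^2_\kappa\leq\|\dbar^*\alpha\|^2.
\ee
\end{prop}

\subsection{The smooth case}
For a smooth weight $\psi$ and a smooth compactly supported form $\alpha=v^\flat$, the Bochner-Kodaira identity is
$$
\|\dbar\alpha\|^2+\|\dbar^*\alpha\|^2=\|\dbar v\|^2+\int\sum(\partial_a\dbar_b\psi)v^a\bar v^be^{-\psi}.
$$
We apply it to $\psi=\phi^\nu+\chi$, with $\phi^\nu$ from Lemma \ref{approx}, and mark the corresponding norms and adjoints by $\nu$. Since the metric is complete, test forms are dense in the graph norm. Hence every closed $\alpha=v^\flat$ in the domain of $\dbar^*_\nu$ satisfies
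\be\label{bochnu}
\|\dbar v\|_\nu^2+\|v(t)\|^2_{\kappa,\nu}\leq\|\dbar_\nu^*\alpha\|_\nu^2+\langle\lambda_\nu\alpha,\alpha\rangle_\nu.
\ee

\subsection{The nonsmooth case}
We need a remark on weak limits. Suppose that $\|x_\nu\|_\nu$ is bounded. Then $x_\nu e^{(\phi-\phi^\nu)/2}$ is bounded in $L^2$, and a subsequence has a weak limit $x$. Since $e^{(\phi-\phi^\nu)/2}$ increases to $1$ almost everywhere, dominated convergence shows that along this subsequence $x_\nu\to x$ as distributions, and
\be\label{weak}
\|x\|\leq\liminf\|x_\nu\|_\nu,\qquad\langle x_\nu,y\rangle_\nu\to\langle x,y\rangle\quad\text{for all }y\in L^2.
\ee

Let $\alpha$ be as in the proposition and put $w=\dbar^*\alpha$. The closed forms in the domain of $\dbar^*_\nu$ are a Hilbert space for the scalar product
$$
Q_\nu(\eta,\eta')=\langle\dbar^*_\nu\eta,\dbar^*_\nu\eta'\rangle_\nu+\langle(1+\lambda_\nu)\eta,\eta'\rangle_\nu.
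$$
Let $\alpha_\nu=v_\nu^\flat$ be the element of this space such that
\be\label{riesz}
Q_\nu(\alpha_\nu,\eta)=\langle w,\dbar^*_\nu\eta\rangle_\nu+\langle\alpha,\eta\rangle_\nu
\ee
for all $\eta$ in it, and put $w_\nu=\dbar^*_\nu\alpha_\nu$. By \eqref{bochnu} and the Cauchy inequality,
\be\label{bound}
\|\dbar v_\nu\|_\nu^2+\|v_\nu(t)\|^2_{\kappa,\nu}+\|\alpha_\nu\|^2_\nu\leq Q_\nu(\alpha_\nu,\alpha_\nu)\leq\|w\|^2+\|\alpha\|^2.
\ee
Let $P_\nu$ be the orthogonal projection on closed forms. Since $\dbar^*_\nu$ vanishes on the orthogonal complement of the closed forms, \eqref{riesz} means that
$$
\dbar(w_\nu-w)=\beta_\nu:=P_\nu\big(\alpha-(1+\lambda_\nu)\alpha_\nu\big).
$$
The sequences $\alpha_\nu$, $w_\nu$, $\beta_\nu$ are bounded, so we may take limits $\alpha'$, $w'$, $\beta$ in the sense of \eqref{weak}. Then $\dbar\alpha'=0$ and $\dbar(w'-w)=\beta$. Moreover $\dbar^*\alpha'=w'$, because the domain of $\dbar$ for $\phi$ is contained in the domain for each $\phi^\nu$. If $\eta\in L^2$ is closed, then $\lambda_\nu\eta\to0$ in $L^2$, so
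$$
\langle\beta,\eta\rangle=\lim\langle\alpha-(1+\lambda_\nu)\alpha_\nu,\eta\rangle_\nu=\langle\alpha-\alpha',\eta\rangle.
$$
Taking $\eta=\alpha'-\alpha$ we find
$$
\|w'-w\|^2=\langle w'-w,\dbar^*(\alpha'-\alpha)\rangle=\langle\beta,\alpha'-\alpha\rangle=-\|\alpha'-\alpha\|^2.
$$
Thus $\alpha'=\alpha$, and $v_\nu\to v$ as distributions. We apply \eqref{weak} to each term on the left of \eqref{bound} and cancel $\|\alpha\|^2$. This proves Proposition \ref{bochner}.

\section{General line bundles}

Let $q:Y\to B$ and $(L,\phi)$ be as in section 2.3. If $W$ and $U$ are sections of $\H$, the pushforward of $W\bar Ue^{-\phi}$ to $B$ has a locally integrable density $[W,U]$. This is the fiberwise scalar product of $W$ and $U$, regarded as sections of $K_{Y/B}+L$.

\begin{thm}\label{lift}
For $U_0,U_1,\dots,U_m$ in $\H(B)$ the following are equivalent.

(i) For every local section $W$ of $\H$,
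$$
\sum_{k=1}^m\dbar_k[W,U_k]=[W,U_0]
$$
in the sense of distributions.

(ii) There is a holomorphic field $v\in\V(B)$ such that $v(t_k)=U_k$ for $k=1,\dots,m$ and $\dv_\phi v=U_0$.

\noindent Any such $v$ satisfies $v\rfloor\ddbar\phi=0$. If (i) holds, exactly one such $v$ lies in $\K(B)$.
\end{thm}

When $q$ is a submersion and $\phi$ is smooth, (i) says that $\sum D_kU_k=U_0$ for the Chern connection of the direct image. A holomorphic $U_0$ with this property exists precisely when $\sum_k\Theta_{k\bar l}U_k=0$ for all $l$, that is, when the Nakano form of \cite{B09} vanishes on the tuple $(U_k)$.

Written out, (i) is the condition
\be\label{hyp}
\langle\rho W,U_0\rangle+\sum\langle(\dbar_k\rho)W,U_k\rangle=0
\ee
for test functions $\rho$ on the base. So (ii) implies (i), by \eqref{div} with $w=\rho W$. That $v\rfloor\ddbar\phi=0$ is Lemma \ref{null}.

To prove uniqueness, let $v$ be the difference of two solutions in $\K$. Locally over $B$ we have $v^\flat=\dbar w$. Since $\dv_\phi v=0$ and $v(t_k)=0$,
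$$
\int\rho|v|^2e^{-\phi}=(\dbar(\rho w),v)-\sum\langle(\dbar_k\rho)w,v(t_k)\rangle=0,
$$
so $v=0$. Local solutions in $\K$ therefore patch together. It remains to construct a solution over a polydisc $D\Subset B$, which after an affine change of coordinates is the unit polydisc. For the rest of this section we use the metric and the weight of section 3.

\subsection{Equality in H\"ormander's estimate}
Let $U=(U_1,\dots,U_m)$ and
$$
g=\sum(\partial_k\chi)U_k-U_0,\qquad\text{so that}\qquad\dbar g=\sum\kappa_kU_k\,d\bar t_k.
$$
The sections $U_k$ are square integrable on $M$ against $e^{-\phi}$, and $e^{-\chi}=\prod(1-|t_k|^2)^2$. Hence $U_k/(1-|t_k|^2)$ lies in $L^2$ for $k\geq1$. Since $|d\bar t_k|^2\leq1/\kappa_k$, it follows that $g$ and $\dbar g$ lie in $L^2$.

\begin{lma}\label{equal}
The section $g$ is orthogonal to the kernel of $\dbar$, and $\|g\|=\|U\|_\kappa$.
\end{lma}
\begin{proof}
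Replacing $\rho$ by $\rho e^{-\chi}$ in \eqref{hyp} we get, in the present scalar product,
\be\label{hyp2}
\langle\rho W,g\rangle=\sum\langle(\dbar_k\rho)W,U_k\rangle
\ee
for $W\in\H(D)$ and $\rho\in C_c^\infty(D)$. Choose cutoff functions $0\leq\rho^j\leq1$ that are eventually equal to $1$ on each compact subset of $D$ and satisfy $|\dbar_k\rho^j|\leq C/(1-|t_k|^2)$. Then $(\partial_k\rho^j)U_k\to0$ in $L^2$. For $W$ holomorphic and in $L^2$, \eqref{hyp2} with $\rho=\rho^j$ gives in the limit $\langle W,g\rangle=0$.

Next apply \eqref{hyp2} to the pairs $(\rho,W)=(\rho^j\partial_l\chi,U_l)$ and $(\rho^j,-U_0)$, and add. The result is
$$
\langle\rho^jg,g\rangle=\sum\langle\rho^j\kappa_kU_k,U_k\rangle+\sum\langle(\dbar_k\rho^j)g,U_k\rangle,
$$
and the last sum tends to zero.
\end{proof}

Put
$$
\alpha_j=v_j^\flat:=\dbar(\dbar^*\dbar+1/j)^{-1}g.
$$
These forms are exact and lie in the domain of $\dbar^*$. As $g$ is orthogonal to the kernel of $\dbar$, the spectral theorem gives $\dbar^*\alpha_j\to g$ in $L^2$. Moreover
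$$
\langle U,v_j(t)\rangle_\kappa=(\dbar g,v_j)=\langle g,\dbar^*\alpha_j\rangle.
$$
Expanding the square and using Proposition \ref{bochner} and Lemma \ref{equal} we obtain
\be\label{key}
\|\dbar v_j\|^2+\|v_j(t)-U\|_\kappa^2\leq\|\dbar^*\alpha_j-g\|^2\longrightarrow0.
\ee
By Lemma \ref{closed}(b) there are $h_j\in\K(D)$ such that $v_j-h_j\to0$ in $L^2_\loc$.

\subsection{A uniform bound}
Formula \eqref{key} gives no control of the components of $v_j$ along the fibers. This is supplied by the next lemma.

\begin{lma}\label{normal}
The sequence $h_j$ is locally uniformly bounded on $M$.
\end{lma}
\begin{proof}
Let $Z\subset D$ be the union of the critical values of $q$ and the sets where one of the sheaves $R^iq_*(T_Y\otimes A)$ or $q_*(T_Y\otimes A)/\K$ fails to be locally free. It is a nowhere dense analytic set. Outside $Z$ the sheaf $\K$ is locally free, and by Grauert's base change theorem a local frame of $\K$ restricts to linearly independent sections on each fiber.

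Fix a point of $D\setminus Z$ and let $B_r$ be the ball of radius $r$ around it. Choose $R<1$ so small that $\bar B_R$ has a neighbourhood in $D\setminus Z$ over which $\K$ has a frame $e_1,\dots,e_d$ with $e_i^\flat=\dbar w_i$, $w_i\in L^2_\loc$. Fix $j$, write $h=h_j$ and $v=v_j$, and let
$$
h=\sum a_i(t)e_i,\qquad w=\sum a_i(t)w_i,\qquad S(r)=\sup_{B_r}|a|.
$$
The $a_i$ are holomorphic, so $h^\flat=\dbar w$. In what follows $C$ does not depend on $j$, $r$ or $r'$.

For $R/2\leq r<r'\leq R$, take $\rho\geq0$ supported in $B_{r'}$, with $\rho=1$ on $B_{(r+r')/2}$, $\rho\leq 1$ and $|d\rho|\leq C/(r'-r)$. Then
$$
\int\rho|h|^2e^{-\phi-\chi}=(\rho h^\flat,h-v)+\langle\rho w,\dbar^*\alpha_j\rangle-\sum\langle(\dbar_k\rho)w,v(t_k)\rangle.
$$
Over $B_{r'}$ the $L^2$-norms of $h$ and $w$ are at most $CS(r')$. Those of $h-v$, $\dbar^*\alpha_j$ and $v(t_k)$ are at most $C$. Hence the right hand side is bounded by $CS(r')/(r'-r)$. The left hand side is at least $C^{-1}\int_B\rho|a|^2$, since $\phi$ is locally bounded above and the $e_i$ are independent on each fiber. The mean value inequality now gives
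$$
S(r)^2\leq C(r'-r)^{-2m-1}S(r').
$$
With $r_l=R(1-2^{-l-1})$ this becomes
$$
\log S(r_l)\leq C(l+1)+\tfrac12\log S(r_{l+1}).
$$
For each $j$ we have $S(r_l)\leq S(R)<\infty$, so iteration yields
$$
\log S(R/2)\leq C\sum_{l\geq0}(l+1)2^{-l}.
$$
Thus $h_j$ is locally uniformly bounded outside $q^{-1}(Z)$.

The set $q^{-1}(Z)$ is analytic and nowhere dense. Through each of its points there is a small analytic disc whose boundary avoids it. The maximum principle on this disc and its small translates completes the proof.
\end{proof}

By Montel's theorem a subsequence of $h_j$ converges locally uniformly to some $v$. By Lemma \ref{closed}(a), $v\in\K(D)$ and $v_j\to v$ in $L^2_\loc$ along the subsequence. From \eqref{key} we get $v(t_k)=U_k$. If $w$ is admissible in \eqref{div}, then
$$
(\dbar w,v)=\lim\langle w,\dbar^*\alpha_j\rangle=\langle w,g\rangle.
$$
So $\dv_{\phi+\chi}v=-g=U_0-v(\chi)$, that is $\dv_\phi v=U_0$. This proves Theorem \ref{lift}.

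\section{The anticanonical bundle}

We now prove the results of the introduction, in the notation of section 2.4. We write $\dv$ for the ordinary divergence in local coordinates.

\subsection{Proof of Theorem \ref{main}}
Assume first that $B$ is a domain in $\C^m$ and that $\xi=\sum\xi_k\partial_k$ annihilates $\ddbar\F$. This means that $\xi(\F)$ is holomorphic, and then so is $c=\dv\,\xi-\xi(\F)$. Applying the chain rule to $e^{-\max(\F,-j)}$ and letting $j\to\infty$, we get by dominated convergence
$$
\sum\partial_k(\xi_ke^{-\F})=c\,e^{-\F}.
$$
By Lemma \ref{model}, $\H=\O_B\,s$, and $[fs,f's]=f\bar f'e^{-\F}$. Hence $U_k=\xi_ks$ and $U_0=cs$ satisfy condition (i) of Theorem \ref{lift} for the metric $\phi_Y$. Let $v$ be the solution in $\K$.

The quotient $V=v/s$ is a holomorphic vector field on $\X^0$. If $f$ is a local holomorphic function on $\X$, then $V(f)$ extends across $\X\setminus\X^0$ by normality, so $V$ is a vector field on all of $\X$. It lifts $\xi$, and by Lemma \ref{null}
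\be\label{transport}
\dv\,V-V(\phi)=c
\ee
almost everywhere on $\X_\reg$. Applying $\dbar$ gives $V\rfloor\ddbar\phi=0$.

For general $B$ we do this in each chart. A change of coordinates on $B$ multiplies $e^{-\phi}$ and the density $e^{-\F}$ by $|J|^2$, with $J$ holomorphic and zero free on the base. This leaves $\K$ unchanged, and adds $\xi(J)J^{-1}s$ to both sides of the equation $\dv_{\phi_Y}v=cs$. By the uniqueness in Theorem \ref{lift} the local lifts agree. We call the resulting field the {\it normalized lift} of $\xi$. It depends only on the data and on the K\"ahler model with its form $\omega$.

Conversely, let $V$ be a holomorphic lift of $\xi$ with $V\rfloor\ddbar\phi=0$, and work over a chart of $B$. The left hand side of \eqref{transport} does not depend on the coordinates on $\X_\reg$ and is holomorphic. It is therefore a holomorphic function $c$ of $t$ alone. Let $\Phi_\tau$ and $\Psi_\tau$ be the complex flows of $V$ and $\xi$ (see \cite{Kaup} for flows on complex spaces). As $p$ is proper, $\Phi_\tau$ exists for small $\tau$ over any relatively compact part of $B$, and it covers $\Psi_\tau$. In local coordinates
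$$
\Phi_\tau^*\phi=\phi\circ\Phi_\tau-\log|\det\Phi_\tau'|^2,
$$
and by \eqref{transport} the $\tau$-derivative of this function is $-c\circ\Psi_\tau$. Hence
\be\label{flow}
\Phi_\tau^*\phi=\phi-2\Re\int_0^\tau c\circ\Psi_\sigma\,d\sigma.
\ee
Both sides are plurisubharmonic in $(\tau,z)$, so this holds at every point of $\X_\reg$. Pushing the volume forms forward to $B$, we get the same identity for $\Psi_\tau$ and $\F$, viewed as a metric on $-K_B$. Its derivative at $\tau=0$ is $\dv\,\xi-\xi(\F)=c$. So $\xi(\F)$ is holomorphic, and $\xi\rfloor\ddbar\F=0$.

\subsection{Proof of Corollary \ref{triv}}
If $G$ exists, then $\F-h$ is constant. Conversely, let $\F$ be pluriharmonic. Subtracting it from $\phi$ we may assume that $\F=0$. In a chart centered at the given point, let $V_k$ be the normalized lift of $\partial_k$. Here $c=0$, so by \eqref{flow} the flow $\Phi^k$ of $V_k$ preserves $\phi$. Let $X$ be the reduced fiber over $0$ and put
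$$
G(x,t)=\Phi^m_{t_m}\circ\dots\circ\Phi^1_{t_1}(x)
$$
for $t$ in a small polydisc $D$. This is a biholomorphism onto $p^{-1}(D)$, the inverse being obtained by running the flows backwards. Each flow covers a translation, so it preserves $\phi$ also as a metric on the relative anticanonical bundle. Hence $G^*\phi=\psi$, where $\psi$ is the restriction of $\phi$ to $X$, and $\psi$ has volume one.

Suppose now that $\X=Y$ is a K\"ahler manifold. By uniqueness the normalized lift is $\O_B$-linear in $\xi$, so it defines a holomorphic splitting of $T_\X\to p^*T_B$. We claim that the splitting is integrable. Locally over $B$ we have $V_k^\flat=\dbar f_k$, and $f_k$ is smooth since $V_k^\flat$ is. The field $V'=[V_k,V_l]$ is vertical, and $d\omega=0$ gives
$$
V'^\flat=\dbar f,\qquad f=V_k(f_l)-V_l(f_k).
$$
We know that $\int V_k(\zeta)e^{-\phi}=0$ for all $k$ and all test functions $\zeta$, so the same holds for $V'$. For a test function $\rho$ on the base we get
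$$
\int\rho|V'|^2e^{-\phi}=\int\overline{V'}(\rho f)e^{-\phi}=0.
$$
Thus $V'=0$. Since $p$ is proper, parallel transport exists along all paths. It preserves $\phi$ and trivializes the fibration over the universal cover of $B$.

\subsection{Proof of Corollary \ref{curve}}
Let $\tilde X$ be a K\"ahler model of $X$, and use the model $\tilde X\times\Omega$ with a product K\"ahler form, Euclidean in $t$. The normalized lift of $\partial/\partial t$ has the form $\partial/\partial t+V_t$. Since $X$ is compact and $\Omega$ is simply connected, the flow $F_t$ is defined for all $t$ in $\Omega$. We have $c=-\partial\F/\partial t$, so \eqref{flow} gives the stated formula. If $\phi_t$ is independent of $\Im t$, all the data are invariant under imaginary translations, and so is the normalized lift. Being holomorphic in $t$, the field $V_t$ is then constant.

\section{The Bando-Mabuchi theorem on normal spaces}

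Let $X$ be a connected compact normal space of dimension $n$, with a K\"ahler model $\tilde X\to X$ that is an isomorphism over $X^0$ as in section 2.4. Let $\theta$ be a smooth closed real $(1,1)$-form on $\tilde X$ whose class is big. Let $\psi$ be a quasi-plurisubharmonic metric on $-K_X$ over $X^0$ such that
$$
\eta:=i\ddbar\psi-\theta\geq0.
$$
The twisted K\"ahler-Einstein equation ${\rm Ric}(T)=T+\eta$ for $T=\theta+i\ddbar\varphi$ takes the form
\be\label{KE}
\langle T^n\rangle=e^{-\varphi-\psi}.
\ee
Here $\varphi$ is $\theta$-plurisubharmonic on $\tilde X$ with minimal singularities, and the left hand side is the nonpluripolar product of \cite{BEGZ}. The currents $T$ and $\eta$ extend uniquely from $X^0$ to closed positive currents on $X_\reg$.

\begin{thm}
If $T_0$ and $T_1$ solve \eqref{KE}, there is a holomorphic vector field $V$ on $X$ with $V\rfloor\eta=0$ whose time one flow $F$ satisfies
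$$
F^*T_1=T_0\quad\text{and}\quad F^*\eta=\eta.
$$
\end{thm}

This is proved in \cite{BBEGZ} for log Fano pairs and in \cite{LSWZ} for $X=\tilde X$. Once Corollary \ref{curve} is available, the argument is that of \cite{B11b}.

\begin{proof}
Join the potentials by the weak geodesic $\varphi_t$ on $\tilde X$. By \cite[section 3]{DDL}, $|\varphi_t-\varphi_{t'}|\leq C|t-t'|$ and the Monge-Amp\`ere energy $\E(\varphi_t)$ is affine. We normalize $\E$ so that $\E(\varphi+1)=\E(\varphi)+1$. The metric $\phi_t=\varphi_t+\psi$ has semipositive curvature, so $\F$ is convex by Theorem \ref{psh}. Let $\mu$ be the probability measure proportional to the two sides of \eqref{KE} for $T_0$. Since $\E$ is concave on affine segments, \cite{BEGZ},
$$
\E(\varphi_t)-\E(\varphi_0)\leq\int(\varphi_t-\varphi_0)\,d\mu=\F(t)-\F(0)+O(t^2).
$$
So the convex function $\F-\E$ has nonnegative right derivative at $0$. In the same way its left derivative at $1$ is nonpositive. It is therefore constant, and $\F$ is affine.

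Corollary \ref{curve} and its proof give a time independent field $V$ such that $\partial/\partial t+V$ annihilates $i\ddbar\phi=(\theta+i\ddbar_{t,X}\varphi)+\eta$. Both terms are positive currents, so by the Cauchy inequality it annihilates each of them. Hence $V\rfloor\eta=0$, and the flow preserves the closed current $\eta$. Finally $F_{t-t'}^*\ddbar\phi_t=\ddbar\phi_{t'}$ for $0<t',t<1$. We let $t'\to0$ and $t\to1$, and subtract $\eta$.
\end{proof}

\section{Concluding remarks on the hypotheses}

Each of the following examples violates one hypothesis of Theorem \ref{main}, and in each the conclusion fails.

\begin{ex}[Integrability]
On $\Po^1\times\C$ let
$$
\phi=2\log(|t|^2+|tz+1|^2).
$$
Then $\F=2\log|t|^2$ up to a constant, and $\xi=t\,\partial/\partial t$ annihilates $\ddbar\F$. For $t\neq0$ the curvature is the pullback of a K\"ahler form by the map $z+1/t$. The only lift of $\xi$ that annihilates it is $t\,\partial/\partial t+t^{-1}\partial/\partial z$, which has a pole.
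\end{ex}

\begin{ex}[Properness]
This example is due to Kiselman, see \cite{B98}. On $\C\times\C$ the function $\phi=|z-\bar t|^2$ is strictly plurisubharmonic, but $\F$ is constant.
\end{ex}

\begin{ex}[The K\"ahler condition]
Let $X$ be the quotient of the total space of $\O(1)\oplus\O(1)$ over $\Po^1$ by the lattice of sections
$$
(a+z\bar b,\ b-z\bar a),\qquad a,b\in\Z[i].
$$
This is Blanchard's compact threefold, \cite{Blanchard}, the twistor space of a torus. If $w_1,w_2$ are the fiber coordinates, the form $dz\wedge dw_1\wedge dw_2$ has a pole of order four over $z=\infty$, so $-K_X$ is the pullback of $\O(4)$. The lattice over $z$ has covolume $(1+|z|^2)^2$. With $x=\Re t$, the metrics
$$
\phi_t=4\log(e^{-x}+e^x|z|^2)
$$
are smooth and satisfy $i\ddbar_{t,X}\phi\geq0$, and
$$
\int_Xe^{-\phi_t}=C\int_0^\infty\frac{(1+r)^2\,dr}{(e^{-x}+e^xr)^4}=\frac C3(1+2\cosh2x).
$$
The function $\log(1+2\cosh2x)$ is strictly convex. Adding it to $\phi$ we obtain a smooth curve with constant volume, whose curvature is the pullback of a strictly positive form on $\Po^1\times\C$. No lift of $\partial/\partial t$ annihilates this form.
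\end{ex}

In the second example the constant section does not satisfy condition (i) of Theorem \ref{lift}, because the fibers carry other square integrable holomorphic sections. We do not know whether Theorem \ref{lift} holds for all maps with a weakly pseudoconvex K\"ahler total space. Our proofs of Lemmas \ref{closed} and \ref{normal} depend on properness.

\end{document}
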